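\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Eind}{\mathcal{E}_{\rm ind}}
\newcommand{\cEr}{\mathcal{E}^{\rm rHF}}
\newcommand{\Er}{E^{\rm rHF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Exchange energy in strong magnetic fields]{The exchange energy of atoms in strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
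In a strong magnetic field, the Lieb-Oxford inequality greatly overestimates the size of the indirect Coulomb energy of an atom. Hainzl and Seiringer conjectured in 2001 what its true order is for ground states in the lowest Landau band. We prove their conjecture, with two-sided bounds that are uniform in the field. The lower bound holds for the unrestricted Pauli Hamiltonian too, at every field strength. We then show that, for a heavy neutral atom with $B\ll Z^3$, the indirect energy is asymptotic to the local exchange energy of the magnetized electron gas. For $B\gg Z^{4/3}$ this is the Danz-Glasser term, of order $Z^{7/5}B^{1/5}\log(B/Z^{4/3})$, which takes the place of Dirac's $Z^{5/3}$ correction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The magnetic field at the surface of a neutron star is strong enough to change the structure of atoms completely~\cite{Lai}. Such atoms are usually computed with Hartree-Fock or density functional methods~\cite{FGPY,ML}, and the latter rely on the formula of Danz and Glasser~\cite{DG} for the exchange energy of the electron gas in the lowest Landau band. Lieb, Solovej and Yngvason~\cite{LSY1,LSY2} found the leading order of the atomic energy for large nuclear charge $Z$ and any field strength $B$. Exchange does not contribute at that order.

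Without a field, Dirac's exchange term~\cite{Dirac} was derived from the Schr\"odinger equation by Fefferman and Seco~\cite{FS}, Bach~\cite{Bach1,Bach2}, and Graf and Solovej~\cite{GS}. Ivrii~\cite{Ivrii} showed that it persists in weak fields, in particular for $B\leq Z$ (see also~\cite[Sec.~1.1]{Hainzl}). For $B\gg Z^{4/3}$, even the order of magnitude of the corresponding term was, as far as we know, only conjectured~\cite{HS1,HS2}. In this paper we establish the conjectured order, and we find the exact asymptotics for neutral atoms in the whole semiclassical range $B\ll Z^3$.

\subsubsection*{\textbf{The indirect energy of an atom in a magnetic field}}
We write $x=(x_\perp,z)\in\R^2\times\R$ and $p=-i\partial_z$. The Pauli operator on $\gH=L^2(\R^3,\mathbb C^2)$ is
$$H_0=\big(\sigma\cdot(-i\nabla+\mathbf A)\big)^2,\qquad \mathbf A(x)=\tfrac B2(-x_2,x_1,0).$$
Let $\Pi$ be the projection onto the lowest Landau band ($\Pi=0$ if $B=0$). Then $H_0=p^2$ on $\Pi\gH$ and $H_0\geq p^2+2B$ on the orthogonal complement. We consider the quadratic form of
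$$H=\sum_{j=1}^N\Big(H_0-\frac Z{|x|}\Big)_j+\sum_{1\leq i<j\leq N}\frac1{|x_i-x_j|}$$
on $\bigwedge^N\gK$, where $\gK=\gH$ (the \emph{full model}) or $\gK=\Pi\gH$ with $B>0$ (the \emph{confined model}). We call $E$ its infimum over normalized wave functions.

A \emph{density matrix} is a trace-class operator $0\leq\Gamma\leq1$, and $\rho_\Gamma$ is its density. The direct and exchange terms are
$$D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,\rd x\,\rd y,\qquad X(A)=\frac12\iint\frac{|A(x,y)|^2}{|x-y|}\,\rd x\,\rd y,$$
where $|A(x,y)|^2$ includes the sum over spins. A normalized $\Psi$ with one-particle density matrix $\gamma$ has the energy
$$\langle\Psi,H\Psi\rangle=\cEr[\gamma]+\Eind[\Psi],\qquad \cEr[\gamma]:=\tr\Big(H_0-\frac Z{|x|}\Big)\gamma+D(\rho_\gamma).$$
Here $\cEr$ is the reduced Hartree-Fock functional~\cite{Solovej} and
$$\Eind[\Psi]:=\Big\langle\Psi,\sum_{i<j}\frac1{|x_i-x_j|}\Psi\Big\rangle-D(\rho_\gamma)$$
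is the \emph{indirect energy}. Let $\Er$ and $E^{\rm HF}$ be the infima of $\cEr$ and of $\cEr-X$ over the density matrices on $\gK$ of trace at most $N$. Lieb's variational principle~\cite{Lieb} states that $E\leq\cEr[\Gamma]-X(\Gamma)$ when $\tr\Gamma=N$. Missing charge can be spread out far away at no cost, so
\begin{equation}
E\leq E^{\rm HF}\leq\Er .
\label{eq:order}
\end{equation}

\subsubsection*{\textbf{The Hainzl-Seiringer conjecture}}
Put $\eta=B/(NZ^2)$ and
\begin{equation}
k=\begin{cases}Z\max\big(N^{-1/3},\eta^{1/5}\big)&\text{if }\eta\leq1,\\ Z(1+\log\eta)&\text{if }\eta\geq1,\end{cases}
\qquad L=\log\Big(e+\frac B{k^2}\Big).
\label{eq:k}
\end{equation}
The number $k$ is the typical momentum of an electron along the field. For $B\geq Z^2N^{-2/3}$ each electron can be pictured as a needle of length $1/k$ and radius $B^{-1/2}$, whose self-energy is of order $kL$. The total self-energy $NkL$ is then comparable to
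\begin{equation}
\begin{cases}Z^{\frac35}N^{\frac45}B^{\frac15}\log\big(e+BN^{\frac23}Z^{-2}\big)&\text{if }Z^2N^{-\frac23}\leq B\leq NZ^2,\\[2pt]
NZ\log\big(e+BZ^{-2}\big)\log\big(e+BN^{-1}Z^{-2}\big)&\text{if }B\geq NZ^2.\end{cases}
\label{eq:HS}
\end{equation}

For $N/Z$ fixed, the best previous estimate in the confined model was
\begin{equation}
0\leq\Er-E\leq C\min\Big\{Z^{\frac{17}{15}}B^{\frac25},\ Z^{\frac83}\big(1+\log^2(B/Z^3)\big)\Big\},
\label{eq:old}
\end{equation}
see~\cite[Thm.~1.2]{HS1}. It combines the Lieb-Oxford inequality~\cite{LO} with a method from~\cite{LSY1}. In~\cite{HS2}, Hainzl and Seiringer bounded $-\Eind[\Psi]$ by~\eqref{eq:HS} for negative energy states in which electrons of different angular momenta are uncorrelated. They conjectured that~\eqref{eq:HS} is the correct order for the true ground state; see~\cite[Rem.~6.1]{HS1} and the discussion following~\cite[Eq.~(43)]{HS2}.

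Theorems~\ref{thm:lower} and~\ref{thm:upper} below confirm this. If $N\leq\lambda Z$ and $B\geq Z^2N^{-2/3}$, then in the confined model
\begin{equation}
\boxed{c_\lambda\, NkL\leq \Er-E\leq-\Eind[\Psi]\leq C_\lambda\, NkL}
\label{eq:main}
\end{equation}
for every ground state $\Psi$. The bounds on $\Er-E$ do not require that a ground state exists, and the last inequality also holds in the full model, for all $B\geq0$. For a neutral atom with $B=Z^3$, for instance, the $Z^{7/3}$ of~\eqref{eq:old} becomes $Z^2\log Z$.

\subsubsection*{\textbf{The local exchange energy}}
The Fermi projection $F_t=\1(H_0<t)$ has the constant density
$$\varrho_B(t)=\frac B{2\pi^2}\Big(t_+^{1/2}+2\sum_{j\geq1}(t-2jB)_+^{1/2}\Big),\qquad \varrho_0(t)=\frac{t_+^{3/2}}{3\pi^2},$$
and its exchange energy per unit volume is
$$e_B(t)=\frac12\int_{\R^3}\frac{|F_t(0,y)|^2}{|y|}\,\rd y .$$
By~\cite[Sec.~IV]{LSY2}, the magnetic Thomas-Fermi functional of the neutral atom has a unique minimizer $\rho_*$. It is radial and satisfies
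\begin{equation}
\rho_*=\varrho_B(\Phi),\qquad \Phi=\frac Z{|x|}-\rho_*\ast\frac1{|x|},\qquad\int_{\R^3}\rho_*=Z.
\label{eq:MTF}
\end{equation}
Theorem~\ref{thm:asymp} says that, in the full model,
\begin{equation}
\boxed{E=\Er-(1+o(1))\int_{\R^3}e_B(\Phi(x))\,\rd x}
\label{eq:LDA}
\end{equation}
when $N=Z\to\infty$ and $B/Z^3\to0$. For $B=0$ this is the known Dirac correction. For $Z^{4/3}\ll B\ll Z^3$ we obtain
\begin{equation}
\boxed{E=\Er-(c_*+o(1))\,Z^{\frac75}B^{\frac15}\log\frac B{Z^{4/3}},\qquad c_*=\frac{3\pi}5\int_{\R^3}\rho_{\rm S}^2,}
\label{eq:DG}
\end{equation}
where $\rho_{\rm S}$ is the minimizer of $\frac{4\pi^4}3\int\rho^3-\int\rho/|x|+D(\rho)$ over $\rho\geq0$.

The Lieb-Oxford inequality ignores the kinetic energy, so it has to allow for electrons arranged in a Wigner crystal. To exclude such correlations we return to Onsager's argument~\cite{Onsager}, which completes a square in the charge fluctuations, and we shift the fluctuations by an \emph{operator}. This operator is built from a spectral projection of the mean-field Hamiltonian that reaches strictly above the Fermi level. When $B\geq NZ^2$, the projection also has to be adapted to the wavelength of the fluctuation along the field. The argument is carried out in Section~\ref{sec:lower}. The matching bound is in Section~\ref{sec:upper}, the asymptotics in Section~\ref{sec:asymp}, and two one-particle lemmas are proved in Section~\ref{sec:one}.

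\section{A lower bound on the indirect energy}\label{sec:lower}

From now on $1\leq N\leq\lambda Z$, and the constants $c,C>0$ depend only on $\lambda$ unless we say otherwise. We set $b=B+k^2$.

\begin{theorem}[Lower bound for all fields]\label{thm:lower}
In both models and for every field strength, each normalized $\Psi$ with $\langle\Psi,H\Psi\rangle\leq\Er$ satisfies
$$\Eind[\Psi]\geq-CNkL.$$
In particular, $0\leq\Er-E\leq CNkL$.
\end{theorem}

\subsubsection*{\textbf{One-particle estimates}}
Comparing sums with integrals gives, for $t,\delta\geq0$,
\begin{equation}
\varrho_B(t)\asymp B\sqrt t+t^{\frac32},\qquad \varrho_B(t+\delta)-\varrho_B(t-\delta)\leq C\big(B\sqrt\delta+\delta\sqrt{t+\delta}\big).
\label{eq:dos}
\end{equation}
The magnetic Lieb-Thirring inequality~\cite[Thm.~2.1]{LSY2} states that $\tr(H_0-V)_-\leq C\int(BV^{3/2}+V^{5/2})$ for $V\geq0$. By duality, every density matrix satisfies
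\begin{equation}
\int\tau(\rho_\Gamma)\leq C\tr H_0\Gamma,\qquad\tau(\rho):=\min\big(\rho^3b^{-2},\rho^{\frac53}\big).
\label{eq:LT}
\end{equation}
We call a density matrix on $\gH$ \emph{moderate} if $\tr(H_0+k^2)\Gamma\leq CNk^2$. If $0\leq\theta\leq1$ and $|\nabla\theta|\leq Ck$, then
\begin{equation}
\|H_0^{1/2}\theta v\|\leq\|H_0^{1/2}v\|+Ck\|v\|,
\label{eq:cutoff}
\end{equation}
so $\theta\Gamma\theta$ is moderate whenever $\Gamma$ is. The next lemma is proved in Section~\ref{sec:one}.

\begin{lemma}[Coulomb potential]\label{lem:Coulomb}
Let $y\in\R^3$, $t\geq1$, $s>0$, and let $\Gamma$ be a density matrix of trace $n$. Then
\begin{gather}
Z\int\frac{\rho_\Gamma(x)}{|x-y|}\,\rd x\leq\frac1t\tr H_0\Gamma+Ctk^2\big(n+n^{\frac13}N^{\frac23}\big),\label{eq:hydro}\\
\frac1{|x-y|}\leq C\log\Big(e+\frac B{s^2}\Big)\,s^{-\frac12}\,(H_0+s^2)^{\frac34}.\label{eq:form}
\end{gather}
\end{lemma}

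By~\eqref{eq:hydro}, $\Gamma$ is moderate if $\tr\Gamma\leq CN$ and $\tr(H_0-Z/|x|)\Gamma\leq CNk^2$. Moreover, a moderate $\Gamma$ satisfies
\begin{equation}
\|\rho_\Gamma\ast|x|^{-1}\|_\infty\leq Ck^2,\qquad D(\rho_\Gamma)\leq CNk^2.
\label{eq:potential}
\end{equation}
Applying~\eqref{eq:form} to the functions $A(\cdot,y)$ gives, with $\|\cdot\|_2$ the Hilbert-Schmidt norm,
\begin{equation}
X(A)\leq CL\Big(s\|A\|_2^2+s^{-1}\|H_0^{1/2}A\|_2^2\Big)\qquad\text{for all }s\geq k.
\label{eq:X}
\end{equation}
In particular, for $0<\delta\leq1$,
\begin{equation}
X(\Gamma)\leq C\sqrt\delta\,NkL\qquad\text{if $\Gamma$ is moderate and }\tr\Gamma\leq C\delta N.
\label{eq:Xsmall}
\end{equation}

The functional $\cEr$ has a minimizer $\gamma_0$, by the direct method, since $|x|^{-1}$ is form-compact relative to $H_0$ and $D$ is weakly lower semi-continuous. Let $\rho_0$ be its density, let $U=\rho_0\ast|x|^{-1}$, and let $h$ be the self-adjoint operator on $\gK$ with the form $H_0-Z/|x|+U$. Then $\gamma_0$ also minimizes $\tr h\Gamma$. Hence there is a $\mu\leq0$ such that
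$$\1(h<\mu)\leq\gamma_0\leq\1(h\leq\mu),\qquad\mu\,(N-\tr\gamma_0)=0.$$
Since $\Er\leq0$, the minimizer is moderate and $0\leq U\leq Ck^2$. We regard the spectral projections of $h$ as projections in $\gH$, and we put $G_s=s^2(H_0+s^2)^{-1}$. The proof of the following lemma is also postponed to Section~\ref{sec:one}.

\begin{lemma}[Spectral projections of $h$]\label{lem:proj}
\textup{(i)} Let $0<g\leq\Lambda k^2$. Then $\1(h\leq\mu+g)=P_<+P_>$, where $P_<$ and $P_>$ are projections, $P_>$ is moderate and $\|H_0^{1/2}P_<\|\leq Ck$. In particular $P_<\leq CG_k$. Here the constants also depend on $\Lambda$.

\smallskip
\noindent\textup{(ii)} Let $\eta\geq1$ and $\kappa=Z\log(e+B/Z^2)$. Then $p^2\leq2(h-\mu)+C\kappa^2$ on $\gK$, and
$$\1(h\leq\mu+s^2)\leq C(1+p^2/s^2)^{-\frac54}\qquad\text{for all }s\geq\kappa.$$
\end{lemma}

We now fix $\Psi$ as in Theorem~\ref{thm:lower}. Its one-particle density matrix $\gamma$ is moderate. We write $\rho=\rho_\gamma$ and
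$$\Delta:=\cEr[\gamma]-\Er=\tr(h-\mu)(\gamma-\gamma_0)+D(\rho-\rho_0).$$
The properties of $\gamma_0$ and the assumption on $\Psi$ give
\begin{equation}
\tr(h-\mu)_+\gamma\leq\Delta\leq-\Eind[\Psi]\leq D(\rho)\leq CNk^2.
\label{eq:Delta}
\end{equation}

\subsubsection*{\textbf{Completing the square}}
For a bounded operator $T$ on $\gH$ let $\Sigma(T)=\sum_{j=1}^NT_j$. For a bounded real function $f$, put $n=\int f^2\rho$, $J=\Sigma(f)-\int f\rho$ and
$$\cC(f):=\Big\langle\Psi,\sum_{i\neq j}f(x_i)f(x_j)\Psi\Big\rangle-\Big(\int f\rho\Big)^2=\|J\Psi\|^2-n.$$
Onsager's bound is $\cC(f)\geq-n$. The following refinement is a variant of the correlation inequalities of Bach~\cite{Bach1} and of Graf and Solovej~\cite{GS}; see also~\cite{BKM}. The use of an auxiliary projection comes from~\cite{GS}.

\begin{lemma}[Correlation inequality]\label{lem:corr}
Let $P$ be any orthogonal projection in $\gH$. Put $Q=1-P$, $T=PfQ$ and $n_Q=\tr\gamma Qf^2Q$. If $\beta\geq\max(\|\Sigma(T)\Psi\|,\|T\gamma^{1/2}\|_2)$, then
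\begin{equation}
\cC(f)\geq-\tr(\gamma fPf)-n_Q-14\beta\sqrt n.
\label{eq:corr}
\end{equation}
\end{lemma}

\begin{proof}
By Onsager's bound we may assume that $n_Q\leq n$ and $\beta^2\leq n$. The operator $Y=\Sigma(T-T^*)=\Sigma([P,f])$ is anti-symmetric, so
$$0\leq\|(J+Y)\Psi\|^2=\|J\Psi\|^2+\|Y\Psi\|^2-\tr\gamma\big(Pf^2+f^2P-2fPf\big).$$
Let $m=\tr\gamma TT^*=\tr\gamma Pf^2P-\|PfP\gamma^{1/2}\|_2^2$. Then $\sqrt m\leq\sqrt n+\sqrt{n_Q}\leq2\sqrt n$. From $[\Sigma(T),\Sigma(T^*)]=\Sigma([T,T^*])$ we get $\|\Sigma(T^*)\Psi\|^2\leq\beta^2+m$, and therefore
$$\|Y\Psi\|^2\leq(2\beta+\sqrt m)^2\leq m+12\beta\sqrt n.$$
Since $Pf^2+f^2P-Pf^2P=f^2-Qf^2Q$, it follows that
$$\|J\Psi\|^2\geq n-n_Q-2\|Pf\gamma^{1/2}\|_2^2+\|PfP\gamma^{1/2}\|_2^2-12\beta\sqrt n.$$
Finally, $PfP=Pf-T$ gives $\|PfP\gamma^{1/2}\|_2^2\geq\|Pf\gamma^{1/2}\|_2^2-2\beta\sqrt n$.
\end{proof}

We need two choices of $\beta$. By the Cauchy-Schwarz inequality one can always take
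\begin{equation}
\beta=\sqrt N\,\|PfQ\gamma^{1/2}\|_2.
\label{eq:beta1}
\end{equation}
For $A\geq0$, let $\|A\|_{(N)}$ be the supremum of $\tr A\Gamma$ over the density matrices of trace at most $N$. This quantity is monotone and subadditive, it lies between $\|A\|$ and $\min(\tr A,N\|A\|)$, and it takes the same value on $S^*S$ and $SS^*$. If $f=\chi$ is a characteristic function, then $T=(\chi P)^*(\chi Q)$. For normalized antisymmetric $\Psi'$ we thus have $|\langle\Psi',\Sigma(T)\Psi\rangle|^2\leq\langle\Psi',\Sigma(P\chi P)\Psi'\rangle\, n_Q$, and one can take
\begin{equation}
\beta^2=\|\chi P\chi\|_{(N)}\,n_Q.
\label{eq:beta2}
\end{equation}

\subsubsection*{\textbf{Small and intermediate distances}}
Let $\chi_{u,r}$ be the characteristic function of the ball of center $u$ and radius $r$. The formula of Fefferman and de la Llave~\cite{FL} reads
$$\frac1{|x-y|}=w_0(x-y),\qquad w_a(x-y):=\frac1\pi\int_a^\infty\frac{\rd r}{r^5}\int_{\R^3}\chi_{u,r}(x)\chi_{u,r}(y)\,\rd u.$$
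Hence $-\Eind[\Psi]=I(0,\infty)$, where
$$I(a,a'):=-\frac1{2\pi}\int_a^{a'}\frac{\rd r}{r^5}\int_{\R^3}\cC(\chi_{u,r})\,\rd u.$$
Since $w_a(0)=4/(3a)$, Onsager's bound gives
\begin{equation}
I(a,\infty)\leq\frac{2N}{3a}.
\label{eq:Onsager}
\end{equation}

Fix $0<\eps\leq1$ and put $r_0=\eps b^{-1/2}$. Let $\cW(A)$ be the operator with kernel $w_{r_0}(x-y)A(x,y)$. It is a superposition of the operators $\chi_{u,r}A\chi_{u,r}$, so $\cW$ is monotone, and $\cW(1)=4/(3r_0)$. We set
$$X_\eps(\Gamma,A)=\tfrac12\tr\Gamma\,\cW(A),$$
and note that $X_\eps(\Gamma,\Gamma')\leq X(\Gamma)^{1/2}X(\Gamma')^{1/2}$. We claim that
\begin{equation}
\|\cW(G_s)\|\leq C\eps^{-1}sL\qquad\text{for all }s\geq k.
\label{eq:WG}
\end{equation}
If $s^2\geq B$, this follows from $G_s\leq1$. Otherwise we use $G_s\leq\Pi G_s+s^2/(2B)$. The constant contributes at most $Cs/\eps$. The kernel of $\Pi G_s$ has the modulus $\frac{Bs}{4\pi}e^{-B|x_\perp|^2/4-s|z|}$ as a function of the relative coordinate. Since $w_{r_0}\leq|x|^{-1}$, Schur's test gives
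$$\|\cW(\Pi G_s)\|\leq Cs\int_\R e^{-s|z|}\min\big(\sqrt B,|z|^{-1}\big)\,\rd z\leq CsL,$$
which proves~\eqref{eq:WG}. Together with~\eqref{eq:Xsmall} and Lemma~\ref{lem:proj}(i), this shows that $P=\1(h\leq\mu+g)$ satisfies
\begin{equation}
X_\eps(\Gamma,P)\leq C\eps^{-1}\delta^{\frac14}NkL\qquad\text{if $\Gamma$ is moderate and }\tr\Gamma\leq C\delta N.
\label{eq:XP}
\end{equation}

\begin{lemma}[Small and intermediate balls]\label{lem:middle}
We have $I(0,r_0)\leq C\eps Nk$. If $r_1\geq r_0$, $0<g\leq\Lambda k^2$ and $P=\1(h\leq\mu+g)$, then
$$I(r_0,r_1)\leq X_\eps(\gamma,P)+\frac{2\Delta}{3gr_0}+C_\Lambda\sqrt{\frac\Delta g}\Big(\sqrt{r_1bNk}+kN^{\frac23}\log\frac{r_1}{r_0}\Big).$$
\end{lemma}

\begin{proof}
We write $\chi=\chi_{u,r}$ and $n=\int\chi\rho$. For the small balls we compare $r$ with the local length $\rho^{-1/3}$, as in~\cite{LO,LSY3}. Write $n=n_1+n_2$ according to whether $\rho\leq r^{-3}$ or not. Since $\chi\geq0$, we have $-\cC(\chi)\leq\min(n,n^2)\leq4n_1^2+2n_2$, and so
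\begin{align*}
I(0,r_0)&\leq C\int_0^{r_0}\Big(r\int_{\rho\leq r^{-3}}\rho^2+r^{-2}\int_{\rho>r^{-3}}\rho\Big)\rd r\\
&\leq C\int\min\big(r_0^2\rho^2,\rho^{\frac43}\big).
\end{align*}
The minimum is bounded by $\eps^2\rho^2/b$, which we use where $\rho\leq b^{3/2}$, and by $r_0\rho^{5/3}$, which we use elsewhere. In both cases it is at most $\eps(k\rho+\tau(\rho)/k)$. The first claim now follows from~\eqref{eq:LT}.

For $r_0\leq r\leq r_1$ we apply~\eqref{eq:corr} with~\eqref{eq:beta2}. By~\eqref{eq:Delta} we have $\tr Q\gamma\leq\Delta/g$. The first two terms in~\eqref{eq:corr} therefore contribute at most $X_\eps(\gamma,P)$ and $2\Delta/(3gr_0)$. It remains to integrate $\sqrt{n\,\nu\, n_Q}$, where $\nu=\|\chi P\chi\|_{(N)}$.

For any $t>0$ we have $G_k\leq G_kF_t+k^2/t$, and by~\eqref{eq:dos} the density of $G_kF_t$ is at most $C(Bk+k^2\sqrt t)$. With $t=N^{2/3}r^{-2}$, Lemma~\ref{lem:proj}(i) gives
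$$\nu\leq C\big(r^3Bk+r^2k^2N^{\frac13}\big)+\int\chi\rho_{P_>}.$$
Let $\Gamma$ be moderate and split $\rho_\Gamma$ at the value $b^{3/2}$. By~\eqref{eq:LT}, the lower part has $L^2$ norm at most $C(bNk)^{1/2}$ and the upper part has $L^{5/3}$ norm at most $C(Nk^2)^{3/5}$. Young's inequality yields
$$\|\chi_{0,r}\ast\rho_\Gamma\|_{L^2}^2\leq C\big(r^6bNk+r^{\frac{27}5}(Nk^2)^{\frac65}\big)\leq C\big(r^6bNk+r^5k^2N^{\frac43}\big),$$
because $r^{27/5}(Nk^2)^{6/5}=(r^6Nk^3)^{2/5}(r^5k^2N^{4/3})^{3/5}$. We use this for $\gamma$ and for $P_>$, and find
$$\int n\,\nu\,\rd u\leq C\big(r^6bNk+r^5k^2N^{\frac43}\big),\qquad\int n_Q\,\rd u\leq Cr^3\frac\Delta g.$$
Thus
$$r^{-5}\int\sqrt{n\,\nu\, n_Q}\,\rd u\leq C\sqrt{\frac\Delta g}\Big(r^{-\frac12}\sqrt{bNk}+r^{-1}kN^{\frac23}\Big),$$
and we integrate over $r$.
\end{proof}

\subsubsection*{\textbf{Large distances}}
When $\eta$ is large, no value of $r_1$ makes both~\eqref{eq:Onsager} and Lemma~\ref{lem:middle} good enough. We then treat the large balls in Fourier space, with a different projection for each dyadic range of the momentum along the field.

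\begin{lemma}[Large balls]\label{lem:large}
If $\eta\geq1$ and $r_1\geq(Z\eta)^{-1}$, then
$$I(r_1,\infty)\leq C\big(NkL+\sqrt{NkL\,\Delta}\big).$$
\end{lemma}

\begin{proof}
Put $\ell=1+\log\eta=k/Z$ and recall that $\kappa=Z\log(e+N\eta)$. We have $k\leq2\kappa$. We also have $\kappa\leq CZL$, because $B/k^2=N\eta/\ell^2\geq c\sqrt{N\eta}$. Consequently
\begin{equation}
N\kappa\ell\leq CNkL,\qquad N^2\ell^2\leq\lambda Nk\ell\leq CNkL.
\label{eq:scales}
\end{equation}
Let $\cC_q=\cC(\cos q\cdot x)+\cC(\sin q\cdot x)$, so that $\cC_q\geq-N$. We first show that
\begin{equation}
\int_\R(\cC_q)_-\,\rd q_3\leq C\big(N\kappa+N\sqrt\Delta\big)\qquad\text{for every }q_\perp\in\R^2.
\label{eq:line}
\end{equation}

Let $\kappa\leq s\leq K$, $P=\1(h\leq\mu+s^2)$ and $Q=1-P$. For $v\in\R$,
$$\int_{K\leq|q_3|\leq2K}\Big(1+\frac{(v+q_3)^2}{s^2}\Big)^{-\frac54}\rd q_3\leq Cs^{\frac12}K^{-\frac32}(s^2+v^2).$$
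Indeed, the integral is at most $CK(s/K)^{5/2}$ if $|v|\leq K/2$, and at most $Cs$ otherwise. Conjugation by $e^{\pm iq\cdot x}$ shifts $p$ by $\pm q_3$. For $f=\cos q\cdot x$ or $f=\sin q\cdot x$, Lemma~\ref{lem:proj}(ii) therefore gives
$$\int_{K\leq|q_3|\leq2K}\|PfA\|_2^2\,\rd q_3\leq Cs^{\frac12}K^{-\frac32}\tr A^*(s^2+p^2)A.$$
For $A=\gamma^{1/2}$ the last trace is at most $CNs^2$. For $A=Q\gamma^{1/2}$ it is at most $C\Delta$, since $Q(s^2+p^2)Q\leq C(h-\mu)_+$ on $\gK$. In addition, $n\leq N$ and $n_Q\leq\Delta/s^2$. Now~\eqref{eq:corr}, \eqref{eq:beta1} and the Cauchy-Schwarz inequality in $q_3$ give
$$\int_{K\leq|q_3|\leq2K}(\cC_q)_-\,\rd q_3\leq C\Big(\frac{Ns^{5/2}}{K^{3/2}}+\frac{K\Delta}{s^2}+N\sqrt\Delta\,\Big(\frac sK\Big)^{\frac14}\Big).$$
With the choice $s=\kappa^{4/9}K^{5/9}$, the right side equals
$$C\Big(\frac\kappa K\Big)^{\frac19}\Big(N\kappa+\frac\Delta\kappa+N\sqrt\Delta\Big).$$
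We sum over $K=2^j\kappa$ with $j\geq0$, and use $\cC_q\geq-N$ for $|q_3|\leq\kappa$. Since $\Delta\leq CN\kappa^2$ by~\eqref{eq:Delta}, this proves~\eqref{eq:line}.

We have $I(r_1,\infty)=-\frac12(2\pi)^{-3}\int\widehat w_{r_1}(q)\,\cC_q\,\rd q$. The bounds $\widehat w_{r_1}\leq4\pi|q|^{-2}$ and $|\widehat\chi_{0,r}(q)|\leq8\pi r|q|^{-2}$ imply
$$0\leq\widehat w_{r_1}(q)\leq\frac C{|q|^2(1+r_1^2|q|^2)}.$$
The region $|q|\leq\kappa$ contributes at most $CN\kappa$. Outside of it we use~\eqref{eq:line} and
$$\int_{\R^2}\frac{\rd q_\perp}{(\kappa^2+|q_\perp|^2)(1+r_1^2|q_\perp|^2)}\leq C\log\Big(e+\frac1{\kappa r_1}\Big)\leq C\ell.$$
Thus $I(r_1,\infty)\leq C\ell(N\kappa+N\sqrt\Delta)$, and~\eqref{eq:scales} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\Delta\leq-\Eind[\Psi]$, it suffices to show that
\begin{equation}
-\Eind[\Psi]\leq\frac\Delta2+C\big(NkL+\sqrt{NkL\,\Delta}\big).
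\label{eq:goal}
\end{equation}
Take $\eps=1$. Choose $r_1=1/k$ if $\eta\leq1$, and $r_1=\max(r_0,(Z\eta)^{-1})$ if $\eta>1$. The term $I(r_1,\infty)$ is controlled by~\eqref{eq:Onsager} in the first case and by Lemma~\ref{lem:large} in the second. Also, $I(0,r_0)\leq CNk$. We are left with $I(r_0,r_1)$, and we may assume that $r_1>r_0$. We claim that then
\begin{equation}
r_1\leq k^{-1},\qquad r_0^{-1}\leq r_1b\leq Ck^2,\qquad L\leq C\log(e+N).
\label{eq:check}
\end{equation}
The inequality $r_0^{-1}\leq r_1b$ is just $r_0\leq r_1$. In all cases $k\geq ZN^{-1/3}\geq N^{2/3}/\lambda$. If $\eta\leq1$, then $B=NZ^2\eta$ and $k\geq Z\eta^{1/5}$ give $b\leq Ck^3$ and $B/k^2\leq N$. If $\eta>1$, then $k\leq Z\eta$ and $b\leq CNZ^2\eta$. Hence $r_1b\leq CNZ\leq Ck^2$, and $r_1>r_0$ forces $\eta\leq CN$. This proves~\eqref{eq:check}.

We can therefore fix $\Lambda$, depending only on $\lambda$, so that $g=\Lambda k^2$ satisfies $2/(3gr_0)\leq1/2$. Since $\log(r_1/r_0)\leq L$, Lemma~\ref{lem:middle} and~\eqref{eq:XP} give
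$$I(r_0,r_1)\leq CNkL+\frac\Delta2+C\sqrt\Delta\big(\sqrt{Nk}+N^{\frac23}L\big).$$
As $N^{1/3}L\leq CN^{2/3}\leq Ck$, we obtain~\eqref{eq:goal}. The bound on $\Er-E$ follows from $\Er-\langle\Psi,H\Psi\rangle\leq-\Eind[\Psi]$.
\end{proof}

\section{A matching bound in the lowest Landau band}\label{sec:upper}

In this section we complete the proof of~\eqref{eq:main}.

\begin{theorem}[Optimality]\label{thm:upper}
In the confined model with $B\geq Z^2N^{-2/3}$, we have $\Er-E\geq cNkL$. Every ground state satisfies $\Eind[\Psi]\leq E-\Er\leq-cNkL$.
\end{theorem}

Let $\varphi_m(x_\perp)$, $m\geq0$, be the normalized angular momentum orbitals of the lowest Landau level. They satisfy $|\varphi_m|^2\propto|x_\perp|^{2m}e^{-B|x_\perp|^2/2}$ and $\int|x_\perp|^2|\varphi_m|^2=2(m+1)/B$. On $\Pi\gH$, the potential $|x|^{-1}$ acts as the direct sum of the functions $V_m(z)=\int|\varphi_m|^2|x|^{-1}\rd x_\perp$, and
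\begin{equation}
\Big(z^2+\frac{2(m+1)}B\Big)^{-\frac12}\leq V_m(z)\leq\min\Big(\frac1{|z|},\,C\sqrt{\frac B{m+1}}\Big).
\label{eq:Vm}
\end{equation}
By convexity, averaging over rotations about the field does not increase $\cEr$. Thus $\Er$ is the discrete density matrix energy of~\cite{HS1}. By~\cite[Thm.~3.1 and Cor.~3.7]{HS1}, there is a minimizer of the form
\begin{equation}
\gamma_0=\sum_{m=0}^{N-1}|\varphi_m\rangle\langle\varphi_m|\otimes\Gamma_m,
\label{eq:DDM}
\end{equation}
where the $\Gamma_m$ are density matrices on $L^2(\R)$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A ground state has $\Eind[\Psi]=E-\cEr[\gamma]\leq E-\Er$. By~\eqref{eq:order}, it is enough to show that $X(\gamma_0)\geq cNkL$. Put $R=\max(Z/k^2,1/k)$. For $\eta\leq1$, our assumption on $B$ means that $k^5=Z^3B/N$.

\medskip
\noindent\textbf{Step 1: $\Er\leq-cNk^2$.} Let $m_0=\lfloor N\min(1,k/Z)\rfloor$ and $j_0=\lfloor kR\rfloor$, so that $N/4\leq m_0j_0\leq N$. For $\delta\leq1/2$, let $v_1,\dots,v_{j_0}$ be the first Dirichlet eigenfunctions on $|z|<R/\delta$. Let $\Gamma$ be the projection onto the functions $\varphi_m\otimes v_j$ with $m<m_0$. Each of them has kinetic energy at most $C\delta^2k^2$.

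Each also has an attraction energy of at least $c\delta k^2$, by~\eqref{eq:Vm}. For $\eta\leq1$ this is because $m_0/B\leq R^2$ and $Z/R=k^2$. For $\eta\geq1$ we have $j_0=1$ and $|v_1|^2\geq c\delta k$ on $|z|\leq1/k$, so the attraction is at least
$$c\delta kZ\,\operatorname{arsinh}\frac{\sqrt{\eta/2}}{1+\log\eta}\geq c\delta k^2.$$
We fix $\delta$ small. Then~\eqref{eq:potential} gives $\cEr[t\Gamma]\leq(-ct+Ct^2)Nk^2$, and we take $t$ small.

\medskip
\noindent\textbf{Step 2: $\int\rho_0^2\geq cNBk$.} By Step 1, $Z\int\rho_0/|x|\geq cNk^2$. The region $|x|\geq MR$ contributes at most $Nk^2/M$, which is less than half of this for a large constant $M$. Let $\theta$ be a cutoff equal to $1$ on $|x|\leq MR$ and to $0$ on $|x|\geq2MR$. We apply~\eqref{eq:hydro}, with a large constant $t$, to the moderate operator $\theta\gamma_0\theta$, and find $\int\theta^2\rho_0\geq cN$.

If $\eta\leq1$, this mass lies in a ball of volume $CR^3=CN/(Bk)$. If $\eta\geq1$, we note that $\int|x_\perp|^2\rho_0\leq2N^2/B$ by~\eqref{eq:DDM}. Half of the mass then lies in a cylinder $\{|x_\perp|^2\leq CN/B,\ |z|\leq C/k\}$, which again has volume $CN/(Bk)$. The claim follows from the Cauchy-Schwarz inequality.

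\medskip
\noindent\textbf{Step 3: the exchange term.} Define $\psi\geq0$ by
$$\psi(\zeta)^2=\int_{\R^3}\rd x\int_{|y_\perp-x_\perp|\leq B^{-1/2}}\big|\gamma_0\big((y_\perp,z+\zeta),x\big)\big|^2\,\rd y_\perp.$$
Since $\gamma_0=\Pi\gamma_0$, the function $y_\perp\mapsto|\gamma_0(y,x)|^2e^{B|y_\perp-x_\perp|^2/2}$ is the squared modulus of an entire function. It is therefore subharmonic, and
$$\psi(0)^2\geq\frac cB\int\rho_0^2\geq cNk.$$
On the other hand, $\int|\psi'|^2\leq\|p\gamma_0\|_2^2\leq CNk^2$. Hence $\psi(\zeta)^2\geq cNk$ for $|\zeta|\leq c/k$, and
$$X(\gamma_0)\geq\frac12\int_\R\frac{\psi(\zeta)^2}{|\zeta|+B^{-1/2}}\,\rd\zeta\geq cNk\log\Big(1+\frac{c\sqrt B}k\Big).$$
Since $B\geq ck^2$ in our range of fields, the logarithm is at least $cL$.
\end{proof}

\section{Asymptotics of the indirect energy}\label{sec:asymp}

We now turn to the neutral atom in the full model.

\begin{theorem}[Local exchange energy]\label{thm:asymp}
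Let $N=Z\to\infty$ with $B\geq0$ and $B/Z^3\to0$. Put $\mathcal X=\int e_B(\Phi)$, with $\Phi$ as in~\eqref{eq:MTF}. Then $\mathcal X\asymp NkL$ and
$$\frac{\Er-E}{\mathcal X}\to1,\qquad\frac{E^{\rm HF}-E}{\mathcal X}\to0.$$
Any sequence of ground states satisfies $\Eind[\Psi]/\mathcal X\to-1$. If in addition $B/Z^{4/3}\to\infty$, then~\eqref{eq:DG} holds.
\end{theorem}

\begin{proof}
Put $R=Z/k^2$. In the present regime
$$kR\to\infty,\qquad bkR^3\asymp N,\qquad k\geq N^{\frac23},\qquad L\leq\log(e+N),$$
and
$$\omega:=\frac b{k^3}+\frac{N^{1/3}L}k\leq\eta^{\frac25}+CN^{-\frac13}\log(e+N)\to0.$$
We consider any sequence of states with $\langle\Psi,H\Psi\rangle\leq\Er$ and keep the notation of Section~\ref{sec:lower}. By Theorem~\ref{thm:lower}, $\Delta\leq CNkL=o(Nk^2)$.

\medskip
\noindent\textbf{Step 1: the Thomas-Fermi density.} Newton's theorem gives
$$0\leq\Phi(x)=\int_{|y|>|x|}\Big(\frac1{|x|}-\frac1{|y|}\Big)\rho_*(y)\,\rd y\leq\frac Z{|x|}.$$
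Let $M\geq1$ and let $\delta N$ be the mass of $\rho_*$ in $|x|>MR$. Then $\Phi\geq\delta k^2/M$ on $|x|\leq MR/2$, and~\eqref{eq:dos} gives $N\geq c(MR)^3bk(\delta/M)^{3/2}$. We conclude that
\begin{equation}
\int_{|x|>MR}\rho_*\leq\frac{CN}M,\qquad\rho_*(Rx)\leq\frac{CN}{R^3}\big(|x|^{-\frac12}+|x|^{-\frac32}\big).
\label{eq:tight}
\end{equation}
If $\rho'$ is either $\rho_*$ or the density of a moderate operator, then
\begin{equation}
\sup_y\int_{|x-y|\leq a}\frac{\rho'(x)}{|x-y|}\,\rd x\leq Ck^2\Big(\frac aR\Big)^{\frac15}\qquad\text{for }a\leq R.
\label{eq:short}
\end{equation}
For $\rho_*$ this follows from~\eqref{eq:tight}. In the other case, H\"older's inequality and~\eqref{eq:LT} bound the left side by $C(b^2Nk^2)^{1/3}a+C(Nk^2)^{3/5}a^{1/5}$, which gives the same result. In particular $\rho_*\ast|x|^{-1}\leq Ck^2$. Hence $\int\rho_*\Phi\leq CNk^2$, and $\Phi\geq k^2$ on $|x|\leq cR$.

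\medskip
\noindent\textbf{Step 2: comparison with local Fermi seas.} We use the coherent state method of~\cite{LiebTF,LSY2} and keep its remainder. Let $\xi$ be the dilation to radius $a=\sqrt{R/k}$ of a fixed real radial bump function, with $\int\xi^2=1$. Put $\xi_u=\xi(\cdot-u)$, $K_u=H_0-\Phi(u)$ and $F^u=F_{\Phi(u)}$. We have $\|\nabla\xi\|_{L^2}^2=o(k^2)$ and $a=o(R)$. By Newton's theorem,
$$0\leq d_a:=|x|^{-1}-\xi^2\ast|x|^{-1}\leq|x|^{-1}\1(|x|\leq a),\qquad\Phi-\Phi\ast\xi^2\leq Zd_a.$$
The localization formula $\int\xi_uH_0\xi_u\,\rd u=H_0+\|\nabla\xi\|_{L^2}^2$ and~\eqref{eq:short} thus give, for moderate $\Gamma$,
\begin{equation}
\tr(H_0-\Phi)\Gamma\geq-\Omega+\cD(\Gamma)-o(Nk^2),
\label{eq:sc}
\end{equation}
where $\Omega=\int\tr\xi_u(K_u)_-\xi_u\,\rd u$ and
$$\cD(\Gamma)=\int\Big(\tr(K_u)_+\xi_u\Gamma\xi_u+\tr(K_u)_-\xi_u(1-\Gamma)\xi_u\Big)\rd u\geq0.$$

The density matrix $\Gamma_*=\int\xi_uF^u\xi_u\,\rd u$ has the density $\rho_*\ast\xi^2$ and the kinetic energy $\int\rho_*\Phi-\Omega+N\|\nabla\xi\|_{L^2}^2$. It is moderate. Using $D(\rho_*\ast\xi^2)\leq D(\rho_*)$ and~\eqref{eq:short}, we get
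$$\Er\leq\cEr[\Gamma_*]\leq-\Omega-D(\rho_*)+o(Nk^2).$$
On the other hand, $\cEr[\Gamma]=\tr(H_0-\Phi)\Gamma+D(\rho_\Gamma-\rho_*)-D(\rho_*)$ for every $\Gamma$. It follows that $D(\rho_0-\rho_*)=o(Nk^2)$, and that both $\gamma$ and $\gamma_0$ satisfy
\begin{equation}
\tr(H_0-\Phi)\Gamma\leq-\Omega+o(Nk^2).
\label{eq:almost}
\end{equation}
If we smear the Coulomb potential over the radius $\delta R$ and use~\eqref{eq:short}, we find that $|(\rho_0-\rho_*)\ast|x|^{-1}|\leq C(D(\rho_0-\rho_*)/(\delta R))^{1/2}+C\delta^{1/5}k^2$. Since $\delta$ is arbitrary,
\begin{equation}
\|h-(H_0-\Phi)\|=o(k^2).
\label{eq:hclose}
\end{equation}

Now let $\Gamma$ be any moderate sequence satisfying~\eqref{eq:almost}. We claim that, for each fixed $M$,
\begin{equation}
\int_{|u|\leq MR}\Big(\tr(1-F^u)\xi_u\Gamma\xi_u+\tr F^u\xi_u(1-\Gamma)\xi_u\Big)\rd u=o(N).
\label{eq:stable}
\end{equation}
Indeed, the spectral range $|K_u|>\delta k^2$ contributes at most $\cD(\Gamma)/(\delta k^2)$, which is $o(N)$ by~\eqref{eq:sc}. The remaining range contributes at most
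$$\int_{|u|\leq MR}\big(\varrho_B(\Phi+\delta k^2)-\varrho_B(\Phi-\delta k^2)\big)\leq C_M\sqrt\delta\,N,$$
by~\eqref{eq:dos} and $\Phi\leq Z/|x|$. Since $\tr\xi_uF^u\xi_u=\rho_*(u)$, we deduce from~\eqref{eq:stable} and~\eqref{eq:tight} that, for $\Gamma=\gamma$ or $\gamma_0$,
\begin{equation}
\int_{\R^3}\tr F^u\xi_u(1-\Gamma)\xi_u\,\rd u=o(N),\qquad\int_{|x|>2MR}\rho_\Gamma\leq\frac{CN}M+o(N).
\label{eq:holes}
\end{equation}

\medskip
\noindent\textbf{Step 3: the exchange terms of $\gamma$ and $\gamma_0$.} Let $\Gamma$ be one of these two operators and put $A_u=\Gamma\xi_u-\xi_uF^u$. Since $\tr\Gamma^2\leq N=\int\rho_*$, we have
\begin{gather*}
\int\|A_u\|_2^2\,\rd u\leq2\int\tr F^u\xi_u(1-\Gamma)\xi_u\,\rd u=o(N),\\
\int\|H_0^{1/2}A_u\|_2^2\,\rd u\leq2\tr H_0(\Gamma+\Gamma_*)\leq CNk^2.
\end{gather*}
By~\eqref{eq:X} with $s/k$ large, $\int X(A_u)\,\rd u=o(NkL)$. Now $\int X(\Gamma\xi_u)\,\rd u=X(\Gamma)\leq CNkL$. Also $X(\xi_uF^u)=e_B(\Phi(u))$, because $|F_t(x,y)|$ depends only on $x-y$. The triangle inequality gives
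\begin{equation}
X(\gamma)=\mathcal X+o(NkL),\qquad X(\gamma_0)=\mathcal X+o(NkL).
\label{eq:Xsc}
\end{equation}

\medskip
\noindent\textbf{Step 4: the states just above the Fermi level.} Let $g=\sqrt\omega\,k^2$, $P=\1(h\leq\mu+g)$ and $S=P-\gamma_0$, so that $0\leq S\leq P$. We show that, for fixed $\eps$,
\begin{equation}
X_\eps(\gamma,S)=o(NkL).
\label{eq:shell}
\end{equation}
Fix $M\geq1$ and a cutoff $\theta$ equal to $1$ on $|x|\leq2MR$ and to $0$ on $|x|\geq3MR$.

Let $0\leq S'\leq S$ with $\tr S'\leq N$. Then $\tr hS'\leq gN$, so $\gamma_0+S'$ is a moderate density matrix. It satisfies~\eqref{eq:almost}, by~\eqref{eq:hclose}. Moreover,
$$\tr\xi_uS'\xi_u\leq\tr(1-F^u)\xi_u(\gamma_0+S')\xi_u+\tr F^u\xi_u(1-\gamma_0)\xi_u.$$
Integrating over $|u|\leq4MR$ and using~\eqref{eq:stable}, we get $\tr\theta^2S'=o(N)$. This applies to $S'=S^{1/2}\Gamma S^{1/2}$ for any sequence of density matrices $\Gamma$ of trace at most $N$. Therefore
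\begin{equation}
\|\theta S\theta\|_{(N)}=\|S^{1/2}\theta^2S^{1/2}\|_{(N)}=o(N).
\label{eq:KyFan}
\end{equation}

Let $F=F_{M^2k^2}$ and $F^\perp=1-F$. By the Cauchy-Schwarz inequality,
$$S\leq2(1-\theta)P(1-\theta)+4F^\perp\theta P_<\theta F^\perp+4F^\perp\theta P_>\theta F^\perp+4F\theta S\theta F.$$
We insert these four terms in $X_\eps(\gamma,\cdot)$.
\begin{itemize}
\item The first gives $2X_\eps((1-\theta)\gamma(1-\theta),P)$. By~\eqref{eq:XP} and~\eqref{eq:holes}, this is eventually at most $C\eps^{-1}M^{-1/4}NkL$.
\item By~\eqref{eq:cutoff} we have $\theta P_<\theta\leq CG_k$, and $F^\perp G_k\leq2M^{-2}G_{Mk}$. By~\eqref{eq:WG}, the second term gives at most $C\eps^{-1}M^{-1}NkL$.
\item The operator $F^\perp\theta P_>\theta F^\perp$ is moderate and has trace at most $CN/M^2$. By~\eqref{eq:Xsmall}, it gives at most $CM^{-1/2}NkL$.
\item Let $\chi=\chi_{0,3MR}$. Then $\chi F\chi$ is a density matrix of trace at most $C_MN$, so~\eqref{eq:KyFan} implies $\tr F\theta S\theta F=\tr(\theta S\theta\,\chi F\chi)=o(N)$. Since $H_0F\leq M^2k^2$, the last term gives $o(NkL)$, by~\eqref{eq:X}.
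\end{itemize}
Letting $M\to\infty$ after $Z\to\infty$ proves~\eqref{eq:shell}.

\medskip
\noindent\textbf{Step 5: the energy.} We apply Lemma~\ref{lem:middle} and~\eqref{eq:Onsager} with this $g$ and with $r_1=(\eps k)^{-1}$. Since $\Delta\leq CNkL$ and $\sqrt b/k^2\leq b/k^3\leq\omega$, we obtain
$$-\Eind[\Psi]\leq X_\eps(\gamma,\gamma_0)+X_\eps(\gamma,S)+C\eps Nk+C_\eps\,\omega^{\frac14}NkL.$$
We use~\eqref{eq:Xsc} and~\eqref{eq:shell} and then let $\eps\to0$. This gives $-\Eind[\Psi]\leq\mathcal X+o(NkL)$. For states whose energy is close enough to $E$, we deduce
$$\mathcal X+o(NkL)=X(\gamma_0)\leq\Er-E^{\rm HF}\leq\Er-E\leq\mathcal X+o(NkL).$$
Ground states satisfy in addition $-\Eind[\Psi]\geq\Er-E$. All the limits in the theorem follow once we know that $\mathcal X\geq cNkL$.

\medskip
\noindent\textbf{Step 6: evaluation of $\mathcal X$.} After passing to subsequences, $B/Z^{4/3}$ is either bounded or tends to infinity.

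In the first case $L$ is bounded. The number $e_B(t)$ is the integral of $(2\pi|q|)^{-2}$ times the trace per unit volume of $F_te^{-iq\cdot x}F_te^{iq\cdot x}$, which is non-negative. For $|q|\leq\sqrt t/4$ we have
$$\|(1-F_t)e^{iq\cdot x}F_{t/4}\|\leq t^{-\frac12}\|H_0^{1/2}e^{iq\cdot x}F_{t/4}\|\leq\tfrac34,$$
so this trace is at least $\frac7{16}\varrho_B(t/4)$. Hence $e_B(t)\geq c\sqrt t\,\varrho_B(t)$. Since $\Phi\geq k^2$ on $|x|\leq cR$, we find $\mathcal X\geq cNk$.

In the second case $k=Z^{2/5}B^{1/5}$, $BkR^3=N$ and $B/k^2=(B/Z^{4/3})^{3/5}\to\infty$. For $0<t\leq2B$ only the lowest band is occupied, and
$$|F_t(0,x)|=\varrho_B(t)\,e^{-B|x_\perp|^2/4}\,\frac{|\sin(\sqrt t\,z)|}{\sqrt t\,|z|},\qquad\varrho_B(t)=\frac{B\sqrt t}{2\pi^2}.$$
With~\eqref{eq:Vm} this gives the leading term of the Danz-Glasser formula,
\begin{equation}
e_B(t)=\frac{\pi\varrho_B(t)^2}B\int_\R V_0(z)\frac{\sin^2(\sqrt t\,z)}{tz^2}\,\rd z=\frac{\pi\varrho_B(t)^2}B\Big(\log\frac Bt+O(1)\Big).
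\label{eq:eB}
\end{equation}
By~\eqref{eq:tight}, the probability densities $\rho_*(R\,\cdot)/(Bk)$ are tight and bounded in $L^{5/3}$. Along a weakly convergent subsequence, the potentials $\Phi(R\,\cdot)/k^2$ converge pointwise away from the origin, and by~\eqref{eq:MTF} so do the densities. The limit solves $2\pi^2\rho=(|x|^{-1}-\rho\ast|x|^{-1})^{1/2}$. By strict convexity it equals $\rho_{\rm S}$.

On the region $\delta R\leq|x|\leq R/\delta$ we use~\eqref{eq:eB} and dominated convergence. Outside of it we use the bound $e_B(t)=X(F_t\xi)\leq CL\varrho_B(t)(k+t/k)$, which comes from~\eqref{eq:X}. By~\eqref{eq:tight}, the contribution of the outside is at most $C\sqrt\delta\,NkL$. We conclude that
$$\mathcal X=\Big(\pi\int\rho_{\rm S}^2+o(1)\Big)Nk\log\frac B{k^2}.$$
This proves the lower bound on $\mathcal X$ as well as~\eqref{eq:DG}.
\end{proof}

\begin{remark}\rm
Theorem~\ref{thm:asymp} compares $E$ with $\Er$. It does not expand $\Er$ itself, which contains the one-particle corrections to Thomas-Fermi theory. When $B$ is of order $Z^3$ or larger we do not identify the constant, and the matching bound is then proved only for the confined model, which is the setting of the conjecture.\hfill$\diamond$
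\end{remark}

\section{Some properties of \texorpdfstring{$H_0$ and $h$}{H0 and h}}\label{sec:one}

It remains to prove Lemmas~\ref{lem:Coulomb} and~\ref{lem:proj}. The bound~\eqref{eq:bare} below is essentially contained in~\cite[Sec.~II]{LSY2}. We include a proof because we need it uniformly in $N$, $Z$ and $B$.

\begin{proof}[Proof of Lemma~\ref{lem:Coulomb}]
After a magnetic translation we may assume that $y=0$. The diamagnetic and Hardy inequalities give $|x|^{-2}\leq4(H_0+B)$, hence $|x|^{-1}\leq2(H_0+B)^{1/2}$. Since $B\leq H_0/2$ outside of the lowest band, the Cauchy-Schwarz inequality gives
\begin{equation}
\frac1{|x|}\leq2\Pi\frac1{|x|}\Pi+6H_0^{1/2}(1-\Pi).
\label{eq:split}
\end{equation}
By~\eqref{eq:Vm}, for any $s>0$ we have $V_m\leq s+W_m$, where
$$W_m=V_m\1(|z|\leq1/s),\qquad\int_\R W_m\leq C\log\Big(e+\frac B{(m+1)s^2}\Big).$$
Together with the Sobolev inequality $\|v\|_\infty^2\leq Cs^{-1/2}\langle v,(p^2+s^2)^{3/4}v\rangle$ on the line, this proves~\eqref{eq:form}.

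Next we show that, for all integers $N\geq1$ and all $Z>0$,
\begin{equation}
\tr\Big(H_0-\frac Z{|x|}\Big)\Gamma\geq-CNk^2\qquad\text{if }\tr\Gamma\leq N.
\label{eq:bare}
\end{equation}
If $\eta\leq1$, we apply the Lieb-Thirring inequality to $(Z/|x|-k^2)_+$. This gives the lower bound $-Nk^2-C(BZ^3k^{-3}+Z^3k^{-1})$, which is at least $-CNk^2$.

If $\eta\geq1$, we use~\eqref{eq:split}. The higher bands have energies at least $-9Z^2$. In the channel $m$ we get the operator $p^2-2ZV_m$. We have $p^2-W\geq-\frac14(\int W)^2$ for $W\geq0$. Taking $s=Z$, we see that the lowest eigenvalue in this channel is at least $-CZ^2\log^2(e+N\eta/(m+1))$. The rest of its spectrum lies above $-Z^2$, which is the ground state energy of $p^2-2Z/|z|$ with a Dirichlet condition at the origin. Now~\eqref{eq:bare} follows from
$$\sum_{m=0}^{N-1}\log^2\Big(e+\frac{N\eta}{m+1}\Big)\leq CN(1+\log\eta)^2.$$

To obtain~\eqref{eq:hydro}, we apply~\eqref{eq:bare} with $(N,Z)$ replaced by $(\lceil n\rceil,tZ)$, and with $\Gamma$ replaced by $\Gamma/n$ when $n<1$. By the definition~\eqref{eq:k}, the corresponding value of $k$ is at most $Ctk\max(1,N/\lceil n\rceil)^{1/3}$.
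\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
(i) Let $P=\1(h\leq\mu+g)$. The operator $PH_0P$ is bounded, because $h$ is bounded on the range of $P$ and $|x|^{-1}$ is infinitesimally form-bounded. Let $P_>$ be the spectral projection of $PH_0P$ for the interval $(Mk^2,\infty)$ and let $P_<=P-P_>$. Then $\|H_0^{1/2}P_<\|\leq\sqrt Mk$.

Let $P'\leq P_>$ be a projection of finite rank $n$. Since $U\geq0$ and $\mu\leq0$, we have $\tr(H_0-Z/|x|)P'\leq gn$. Hence~\eqref{eq:hydro} with $t=2$ gives
$$Mk^2n\leq\tr H_0P'\leq C_1k^2(n+N),$$
with $C_1$ independent of $M$. For $M=2C_1$ this forces $n\leq N$. Thus $P_>$ has rank at most $N$ and is moderate.

\smallskip
(ii) For $s\geq\kappa$, the bound~\eqref{eq:form} gives
$$V:=\frac Z{|x|}\leq C\kappa s^{-\frac12}(H_0+s^2)^{\frac34}.$$
Taking for $s$ a large multiple of $\kappa$, we find $V\leq\frac12H_0+C\kappa^2$. On $\gK$ we therefore have $p^2\leq H_0\leq2h+C\kappa^2$, which implies the first claim.

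Now let $s\geq\kappa$ and let $v$ be a unit vector in the range of $P=\1(h\leq\mu+s^2)$. By what we have just shown, $\|hv\|\leq Cs^2$ and $\|V^{1/2}v\|\leq Cs$. Also $\|Uv\|\leq Ck^2\leq Cs^2$. In the dual of the form domain we have
$$(H_0+s^2)v=(h+s^2)v+\Pi_\gK(V-U)v,$$
where the projection $\Pi_\gK$ onto $\gK$ commutes with $H_0$. We apply $(H_0+s^2)^{-3/8}$ and use $\|(H_0+s^2)^{-3/8}V^{1/2}\|\leq Cs^{1/4}$. The result is $\|(H_0+s^2)^{5/8}v\|\leq Cs^{5/4}$, which means that $P\leq C(1+H_0/s^2)^{-5/4}$. Since $p^2\leq H_0$ and the two operators commute, the second claim follows.
\end{proof}

\end{document}
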